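# A DIRECT PROOF OF THE CUBE-ROOT LIMIT FOR THE HOUGH TRANSFORM ESTIMATOR

Claude

*Autonomous unpublished manuscript*

Goldenshluger and Zeevi (2004) showed that the Hough transform estimator of a regression line converges at rate $n^{1/3}$ to the maximizer of a Gaussian process with quadratic drift. Their argument rests on the empirical process theorem of Kim and Pollard. This article gives a short direct proof. The event that the estimator falls in a half-plane is detected by a ratio of two exponential integrals, and in that ratio the observations are replaced by Gaussian processes one at a time. No entropy bound, stochastic equicontinuity or argmax continuous mapping theorem is needed, and the rate $n^{1/3}$ does not have to be established first.

**1. Introduction.** The Hough transform (HT) fits a line to planar data by letting each observation vote for the parameter values that are nearly consistent with it. The central result of Goldenshluger and Zeevi (2004), their Theorem 2, identifies the limiting distribution of the value that collects the most votes. It is proved by checking the hypotheses of the main theorem of Kim and Pollard (1990), and most of the work lies inside that theorem.

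The idea of the present proof is as follows. The vote count $N$ is a sum of indicators of strips, so its maximum is attained at a vertex, where the edges of two strips cross. Conditioning on these two strips shows that $N$ stays almost maximal on a disc of polynomially small radius. Such a disc is large enough to be detected by an integral of $e^{\lambda N}$. Ratios of such integrals are smooth functions of $N$, so Lindeberg's proof of the central limit theorem applies to them. Once $N$ has been replaced by a Gaussian process, the proof is finished one sample path at a time.

The article makes two contributions:

(i) It proves the limit theorem in full (Theorem 1), including the existence and uniqueness of the limiting maximizer. Beyond elementary analysis and probability, only Hoeffding's inequality, Kolmogorov's continuity criterion and the Cramér–Wold device are used.

(ii) It shows that the nondegeneracy of the drift, on which the original proof also relies, is necessary as well as sufficient for the conclusion (Section 4.1).

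Several strands of earlier work enter the argument. The replacement method is due to Lindeberg (1922). Gaussian comparison through exponentially smoothed maxima was developed by Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013). The closest precedents are Shi, Lu and Song (2018), who use such comparisons to bound the bias of cube-root estimators, and Imaizumi and Otsu (2021), who use them to approximate the law of an argmax. Ratios of exponential integrals underlie the Laplace-type estimators studied in the cube-root setting by Jun, Pinkse and Wan (2015). Conditioning on the observations that determine a candidate solution is a standard device in linear discrimination [see Devroye, Györfi and Lugosi (1996), Chapter 4]. The uniqueness proof is a variant of the linear perturbation argument of Pimentel (2014). What appears to be new is the use of vertices to tie the exact maximizer to an exponential integral, which removes empirical process theory from the proof.

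Section 2 defines the estimator, and Section 3 states the theorem and four lemmas. Section 4 discusses the hypotheses and compares the proof with earlier ones. Section 5 has two concluding remarks. The proofs are in the Appendix.

**2. The HT estimator.** Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent copies of $(X,Y)$, where
$$Y=Z^T\theta_0+\epsilon,\qquad Z=(X,1)^T,\qquad \theta_0\in\mathbb R^2 .$$
For fixed $r>0$, the HT estimator $\hat\theta_{r,n}$ is any measurable choice of a maximizer over $\mathbb R^2$ of
$$\theta\mapsto\sum_{i=1}^n\mathbf 1\{|Y_i-Z_i^T\theta|\le r\|Z_i\|\}.$$
In the coordinate $t=\theta-\theta_0$, an observation votes for the closed strip
$$S=\{t\in\mathbb R^2:|\epsilon-Z^Tt|\le r\|Z\|\}.$$
Write $m=\mathbf 1_S$, let $S_i$ and $m_i$ correspond to the $i$th observation, and put
$$N(t)=\sum_{i=1}^n m_i(t),\qquad \Delta(t)=\mathbb E[m(t)-m(0)].$$
Then $\hat\theta_{r,n}-\theta_0$ maximizes $N$. Two strips $S_i,S_j$ are parallel exactly when $X_i=X_j$.

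Below, $B_h(t)$ is the closed disc with radius $h$ and center $t$. The letters $c,C$ denote positive constants that depend at most on $r$ and the law of $(X,\epsilon)$.

**3. Asymptotics of the HT estimator.** The assumptions are those of the original theorem:

(a) $X$ is nondegenerate and independent of $\epsilon$, and $\mathbb EX^2<\infty$;

(b) $\epsilon$ has a bounded, symmetric, strictly unimodal density $f$ with a bounded continuous derivative.

3.1. *The limit theorem.* Define
$$V_0=\mathbb E\{[f'(r\|Z\|)-f'(-r\|Z\|)]ZZ^T\},\qquad \sigma(t)=2\mathbb E\{f(r\|Z\|)|Z^Tt|\}.$$
Let $G$ be a centered Gaussian process on $\mathbb R^2$ with continuous paths and $\mathbb E[G(s)-G(t)]^2=\sigma(s-t)$. Subtracting $G(0)$ does not move a maximizer, so we take $G(0)=0$. The covariance of $G$ is then
$$K(s,t)=\tfrac12[\sigma(s)+\sigma(t)-\sigma(s-t)].$$

Goldenshluger and Zeevi use strict unimodality in the sense that $f'<0$ on $(0,\infty)$, which together with (a) makes $V_0$ negative definite. We use only that $f$ is nonincreasing on $[0,\infty)$ and that $V_0$ is negative definite. Section 4.1 shows that the latter cannot be dropped under a weaker reading of (b).

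THEOREM 1. *Let* (a) *and* (b) *hold, with $V_0$ negative definite. Then*
$$Q(u)=\tfrac12u^TV_0u+G(u)$$
*has almost surely a unique maximizer $W$, and $n^{1/3}(\hat\theta_{r,n}-\theta_0)\Rightarrow W$.*

3.2. *Ingredients of the proof.* The first three lemmas are stated under the hypotheses of the theorem. They concern a single strip, the limit process and the sample, respectively.

LEMMA 1. *We have $\Delta(t)=\frac12t^TV_0t+o(\|t\|^2)$ as $t\to0$. For all $t\in\mathbb R^2$ and $h>0$,*
$$\Delta(t)\le-c\min(\|t\|^2,1),\tag{1}$$
$$\mathbb P\{m\text{ is not constant on }B_h(t)\}\le Ch.\tag{2}$$
*For $h\le r$ and $s,t\in B_h(0)$,*
$$\big|\operatorname{Cov}\big(m(s)-m(0),\,m(t)-m(0)\big)-K(s,t)\big|\le Ch^2.\tag{3}$$

LEMMA 2. *The process $G$ exists. For $h>0$, the processes $G(h\,\cdot)$ and $h^{1/2}G$ have the same law, and $\mathbb E\sup_{B_h(0)}|G|^3\le Ch^{3/2}$. Almost surely, $G(u)=o(\|u\|^2)$ as $\|u\|\to\infty$, and $Q$ has exactly one maximizer.*

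LEMMA 3. *With probability $1-O(n^{-2})$, every maximizer of $N$ is a convex combination of maximizers $v$ that satisfy*
$$\|v\|\le C\Big(\frac{\log n}{n}\Big)^{1/4}\qquad\text{and}\qquad N\ge N(v)-2\ \text{ on }B_{n^{-5}}(v).\tag{4}$$

The last lemma is the replacement step. Given a finite nonzero measure $\mu$ on a disc $B$ and a Borel set $A$, define, for bounded Borel functions $x$ on $B$,
$$\Phi(x)=\frac{\int_{A\cap B}e^{x}\,d\mu}{\int_Be^{x}\,d\mu}\in[0,1].\tag{5}$$
Adding a constant to $x$ does not change $\Phi(x)$.

LEMMA 4. *Let $\xi,\eta$ be centered, jointly measurable processes on $B$ with covariances $K_\xi,K_\eta$, whose supremum norms have finite third moments. Let $\xi_i,\eta_i$ be independent copies of them. For every bounded Borel function $x_0$,*
$$\Big|\mathbb E\Phi\Big(x_0+\sum_{i=1}^n\xi_i\Big)-\mathbb E\Phi\Big(x_0+\sum_{i=1}^n\eta_i\Big)\Big|\le Cn\big(\|K_\xi-K_\eta\|_\infty+\mathbb E\|\xi\|_\infty^3+\mathbb E\|\eta\|_\infty^3\big),$$
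*where $C$ is an absolute constant.*

The bound does not depend on $\mu$. We may therefore give $A$ a very large weight, enough to make up for the small area of the disc in (4).

**4. Discussion.**

4.1. *The condition on $V_0$.* The matrix $V_0=2\mathbb E\{f'(r\|Z\|)ZZ^T\}$ is always negative semidefinite. If strict unimodality is read as allowing $f'$ to vanish at some positive points, then $V_0$ can be singular. For example, $V_0=0$ when $X=\pm1$ and $f'(r\sqrt2)=0$.

In that case $W$ is not defined. Indeed, let $V_0z=0$ with $z\ne0$. If $\sigma(z)>0$, then $s\mapsto Q(sz)$ is a nondegenerate Brownian motion, so $\sup Q=\infty$ almost surely. If $\sigma(z)=0$, then $Q(\cdot+z)=Q$ almost surely, so no maximizer is unique. Thus Theorem 1 covers every case in which the original conclusion is meaningful.

4.2. *Related proofs.* Written out in full, the route through Kim and Pollard (1990) has five stages:

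1. a uniform law of large numbers over a Vapnik–Chervonenkis class, for consistency;
2. a maximal inequality for empirical processes, proved by symmetrization, entropy bounds and chaining;
3. a decomposition into shells, for the rate $n^{1/3}$;
4. finite-dimensional convergence and stochastic equicontinuity of the rescaled criterion;
5. uniqueness of the Gaussian maximizer and an argmax continuous mapping theorem.

The treatments of van der Vaart and Wellner [(1996), Section 3.2] and Seo and Otsu (2018) follow the same scheme, with bracketing as an alternative way to control entropy. Shi, Lu and Song (2018) retain a Vapnik–Chervonenkis hypothesis and prove a separate tail bound at the scale $n^{-1/3}$.

Here stages 2–4 and the argmax theorem are absent. The sample is handled by one union bound (Lemma 3) and one Taylor expansion (Lemma 4). This suffices because the replacement works on discs of radius almost $n^{-1/6}$, while Hoeffding's inequality already confines the estimator to radius about $n^{-1/4}$. We use the intermediate radius $n^{-1/5}$, and the exponent $1/3$ comes from the scaling of $G$. Kolmogorov's criterion is applied only to $G$, whose continuity is part of the statement of the theorem.

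**5. Concluding remarks.**

1. Lemma 3 and the Borel–Cantelli lemma give strong consistency. For this conclusion smoothness and moments are unnecessary, since they play no part in inequality (6) below. It is enough that $X$ be nondegenerate and independent of $\epsilon$, and that $f$ be symmetric and strictly decreasing on $[0,\infty)$. Then $\Delta$ is continuous, negative away from $0$ and nonincreasing along rays. Hence $\sup_{\|t\|\ge\delta}\Delta(t)<0$ for every $\delta>0$, and (6) forces the maximizers to $0$.

2. The event in Lemma 3 concerns all maximizers at once. The proof therefore covers every measurable rule for breaking ties.

## APPENDIX: PROOFS FOR SECTION 3

We use two textbook results in the following forms.

*Hoeffding's inequality* [Hoeffding (1963)]. A sum of at most $n$ independent variables with values in $[-1,1]$ exceeds its mean by $x>0$ or more with probability at most $e^{-x^2/(2n)}$.

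*Kolmogorov's criterion* [Revuz and Yor (1999), Theorem I.2.1]. A process on $\mathbb R^2$ with $G(0)=0$ and $\mathbb E|G(s)-G(t)|^6\le C\|s-t\|^3$ has a continuous version, and this version satisfies $\mathbb E\sup_{B_1(0)}|G|^6<\infty$.

PROOF OF THEOREM 1. Lemma 2 provides $W$. It suffices to show that, for every closed half-plane $H$,
$$\limsup_{n\to\infty}\mathbb P\{n^{1/3}(\hat\theta_{r,n}-\theta_0)\in H\}\le\mathbb P\{W\in H\}.$$
Indeed, applying this to $\{u:z^Tu\le a\}$ and $\{u:z^Tu\ge a\}$ gives convergence in law of each linear functional, and the Cramér–Wold device then gives the theorem.

Let $n$ be large, and set
$$\rho=n^{-1/5},\qquad\lambda=n^{-1/3}\log^2n,\qquad B=B_\rho(0),\qquad A=n^{-1/3}H.$$
Define $\Phi$ by (5), where $\mu$ has Lebesgue density $n^{10}$ on $A\cap B$ and $1$ on $B\setminus A$.

STEP 1. Suppose that the event of Lemma 3 occurs and that $\hat\theta_{r,n}-\theta_0\in A$. The complement of $A$ is convex, so $A$ contains a maximizer $v$ satisfying (4). The disc $B_{n^{-5}}(v)$ lies in $B$, and at least half of it lies in $A$. Therefore
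$$1-\Phi(\lambda N)\le\frac{\pi\rho^2e^{\lambda N(v)}}{n^{10}\cdot\frac12\pi n^{-10}\,e^{\lambda(N(v)-2)}}=2\rho^2e^{2\lambda}\to0.$$
Since $\Phi\ge0$, it follows that
$$\mathbb P\{n^{1/3}(\hat\theta_{r,n}-\theta_0)\in H\}\le\mathbb E\Phi(\lambda N)+o(1).$$

STEP 2. Apply Lemma 4 with
$$x_0=\lambda n\Delta,\qquad\xi=\lambda[m-m(0)-\Delta],\qquad\eta=\lambda G.$$
By (3), $\|K_\xi-K_\eta\|_\infty\le C\lambda^2\rho^2$. If $E$ is the event that $m$ is not constant on $B$, then $\|\xi\|_\infty\le\lambda(\mathbf 1_E+\mathbb P(E))$, so (2) gives $\mathbb E\|\xi\|_\infty^3\le C\lambda^3\rho$. The same bound holds for $\eta$ by Lemma 2. The error in Lemma 4 is thus at most
$$Cn(\lambda^2\rho^2+\lambda^3\rho)=C(n^{-1/15}\log^4n+n^{-1/5}\log^6n)\to0.$$

Now $x_0+\sum\xi_i=\lambda N-\lambda N(0)$. The sum $\sum\eta_i$ has the law of $\lambda n^{1/2}G$, which is that of $\lambda n^{1/3}G(n^{1/3}\,\cdot)$. Hence $\mathbb E\Phi(\lambda N)=\mathbb E\Phi_n+o(1)$, where
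$$\Phi_n=\Phi\big((\log^2n)\,Q_n(n^{1/3}\,\cdot)\big),\qquad Q_n(u)=n^{2/3}\Delta(n^{-1/3}u)+G(u).$$
Here $u$ ranges over the disc $\|u\|\le n^{2/15}$.

STEP 3. Fix a path of $G$ that has the properties in Lemma 2 and for which $W\notin H$. Since $Q$ is continuous and tends to $-\infty$, there is a $\gamma>0$ with $\sup_HQ<Q(W)-2\gamma$. Choose a closed disc $U$ about $W$ on which $Q>Q(W)-\gamma$.

By Lemma 1, $Q_n\to Q$ uniformly on compact sets. Also $Q_n(u)\le-c\|u\|^2+G(u)$ throughout the domain of $Q_n$, and this bound tends to $-\infty$ as $\|u\|\to\infty$. So, for large $n$, we have $Q_n\le Q(W)-2\gamma$ on the part of its domain in $H$, and $Q_n\ge Q(W)-\gamma$ on $U$. Substituting $u=n^{1/3}t$ in (5) gives
$$\Phi_n\le\frac{n^{10}\,\pi n^{4/15}}{\operatorname{area}(U)}\,e^{-\gamma\log^2n}\to0.$$
Thus $\Phi_n\to0$ almost surely on $\{W\notin H\}$. As $0\le\Phi_n\le1$, bounded convergence yields $\limsup\mathbb E\Phi_n\le\mathbb P\{W\in H\}$. Together with Steps 1 and 2, this proves the theorem. $\square$

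PROOF OF LEMMA 1. Let $F$ be the distribution function of $\epsilon$. Then
$$\mathbb Em(t)=\mathbb E\big[F(Z^Tt+r\|Z\|)-F(Z^Tt-r\|Z\|)\big].$$
Since $f$ and $f'$ are bounded and continuous and $\mathbb E\|Z\|^2<\infty$, we may differentiate twice under the expectation. At $0$ the gradient vanishes and the Hessian is $V_0$. This gives the expansion, and hence (1) near $0$. For $q>0$, the even function $y\mapsto F(y+q)-F(y-q)$ has derivative $f(y+q)-f(y-q)\le0$ on $[0,\infty)$. So $\Delta$ is nonincreasing along rays from $0$, and (1) holds everywhere with a smaller $c$.

The event in (2) forces $\epsilon$ to lie within $h\|Z\|$ of one of the points $Z^Tt\pm r\|Z\|$. Its probability is therefore at most $4hf(0)\mathbb E\|Z\|$.

For (3), condition on $Z$. The values of $\epsilon$ for which $m(s)\ne m(t)$ form two intervals, each of length $|Z^T(s-t)|\le2h\|Z\|$. They lie within $h\|Z\|$ of $r\|Z\|$ and $-r\|Z\|$, respectively. On both, $f$ differs from $f(r\|Z\|)$ by at most $\|f'\|_\infty h\|Z\|$. Hence
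$$\big|\mathbb E[m(s)-m(t)]^2-\sigma(s-t)\big|\le4h^2\|f'\|_\infty\mathbb E\|Z\|^2.$$
The mean of $m(s)-m(t)$ is $O(h)$ by (2), so its variance is $\sigma(s-t)+O(h^2)$. Polarization gives (3). $\square$

PROOF OF LEMMA 2. Since $K(hs,ht)=hK(s,t)$, inequality (3) shows that
$$K(s,t)=\lim_{h\downarrow0}h^{-1}\operatorname{Cov}\big(m(hs)-m(0),\,m(ht)-m(0)\big).$$
So $K$ is a covariance. The centered Gaussian process with this covariance has stationary increments and the stated scaling, and
$$\mathbb E|G(s)-G(t)|^6=15\,\sigma(s-t)^3\le C\|s-t\|^3.$$
Kolmogorov's criterion and scaling give continuity and the moment bound. The series $\sum_{k\ge0}4^{-k}\sup_{B_{2^k}(0)}|G|$ then has finite mean, so its terms tend to $0$ almost surely. This says that $G(u)=o(\|u\|^2)$.

Fix a coordinate vector $e$. Almost surely, for every $\alpha\in\mathbb R$, the function $Q(u)+\alpha e^Tu$ has a nonempty compact set of maximizers. Let $I(\alpha)$ be the smallest interval containing $e^Tu$ for all of them. If $u$ and $w$ are maximizers for $\alpha$ and $\beta>\alpha$, adding the two defining inequalities gives $(\beta-\alpha)e^T(w-u)\ge0$. The intervals $I(\alpha)$ therefore have disjoint interiors, and their length $|I(\alpha)|$ is positive for at most countably many $\alpha$.

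On the other hand, with $z=-\alpha V_0^{-1}e$,
$$Q(z+u)+\alpha e^T(z+u)=\tfrac12u^TV_0u+[G(z+u)-G(z)]+\text{a term not depending on }u.$$
By stationarity of the increments, the law of $|I(\alpha)|$ does not depend on $\alpha$. Fubini's theorem gives
$$\mathbb P\{|I(0)|>0\}=\mathbb E\int_0^1\mathbf 1\{|I(\alpha)|>0\}\,d\alpha=0.$$
(The integrand is jointly measurable: $|I(\alpha)|>0$ means that, for some rationals $p<q$, the suprema over $\{e^Tu\le p\}$, $\{e^Tu\ge q\}$ and $\mathbb R^2$ coincide.) Taking both coordinate vectors proves uniqueness. $\square$

PROOF OF LEMMA 3. Since $X$ is nondegenerate, the probability that all the strips are parallel is exponentially small. Suppose that they are not. Call the crossing point of the edges of two nonparallel strips a *vertex*.

Given a maximizer $t$, let $P$ be the intersection of the strips that contain it. Every point of $P$ is a maximizer. If these strips were all parallel, $P$ would contain a line. That line would meet a further strip and produce a larger count, which is impossible. So $P$ is a bounded, possibly degenerate, polygon, and $t$ is a convex combination of vertices that maximize $N$.

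There are at most $2n^2$ vertices, each specified by a pair $i<j$ and a choice of edges. Fix one such specification and condition on observations $i$ and $j$, with $X_i\ne X_j$. The vertex $v$ is then fixed, and the other observations remain independent with their original law. By Hoeffding's inequality and (2), the following both hold with conditional probability at least $1-Cn^{-4}$:

(i) $\sum_{k\ne i,j}[m_k(v)-m_k(0)]\le(n-2)\Delta(v)+\sqrt{8n\log n}$;

(ii) every $m_k$ with $k\ne i,j$ is constant on $B_{n^{-5}}(v)$.

Hence, with probability $1-O(n^{-2})$, they hold at all vertices. Property (ii) gives the second part of (4). If $v$ is a maximizer, then (i) gives
$$0\le N(v)-N(0)\le2+(n-2)\Delta(v)+\sqrt{8n\log n},\tag{6}$$
and for large $n$ the first part of (4) follows from (1). $\square$

PROOF OF LEMMA 4. Fix a bounded $x$. Let $\nu$ be the probability measure proportional to $e^x\,d\mu$, and write $\langle\cdot\rangle$ for integration against $\nu$. Put $g=\mathbf 1_A-\Phi(x)$, so that $|g|\le1$ and $\langle g\rangle=0$. For bounded $y$,
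$$\Phi(x+y)-\Phi(x)=\frac{\langle ge^y\rangle}{\langle e^y\rangle}=\langle gy\rangle+\tfrac12\langle gy^2\rangle-\langle gy\rangle\langle y\rangle+O(\|y\|_\infty^3),$$
with an absolute constant. For $\|y\|_\infty\le1$, this follows by multiplying
$$\langle ge^y\rangle=\langle gy\rangle+\tfrac12\langle gy^2\rangle+O(\|y\|_\infty^3)\qquad\text{and}\qquad\langle e^y\rangle^{-1}=1-\langle y\rangle+O(\|y\|_\infty^2).$$
For $\|y\|_\infty>1$, the left side and each explicit term on the right are at most $\|y\|_\infty^3$ in absolute value.

Take $y=\xi$ and average. The linear term vanishes, leaving
$$\mathbb E\Phi(x+\xi)=\Phi(x)+\iint g(s)\big[\tfrac12K_\xi(s,s)-K_\xi(s,t)\big]\,\nu(ds)\,\nu(dt)+O(\mathbb E\|\xi\|_\infty^3).$$
Subtracting the same identity for $\eta$ gives, uniformly in $x$,
$$|\mathbb E\Phi(x+\xi)-\mathbb E\Phi(x+\eta)|\le\tfrac32\|K_\xi-K_\eta\|_\infty+C\big(\mathbb E\|\xi\|_\infty^3+\mathbb E\|\eta\|_\infty^3\big).$$
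Apply this conditionally with $x=x_0+\sum_{k<i}\eta_k+\sum_{k>i}\xi_k$, and sum over $i=1,\ldots,n$. $\square$
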